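\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{parn}{}[subsection]

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Torsors under vector bundles over $\PP^{1}$ via two changes of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Affine-linear bundles, Danilov-Gizatullin Theorem, homogeneous coordinates}
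\subjclass[2020]{14L30, 14R05, 14R25}

\begin{abstract}
A theorem of Dubouloz says that a nontrivial torsor under a vector bundle
$G$ on the complex projective line is an affine variety, classified by the
rank of $G$ and by $|\deg G+2|$. We give a short proof by means of two
substitutions in the equation $x^{n}v+yu=1$. The Danilov-Gizatullin
Theorem, which is the case of rank one, is proved along the way rather
than assumed.
\end{abstract}
\maketitle

\section*{Introduction}

Two ample sections of complex Hirzebruch surfaces with equal
self-intersections have isomorphic complements. This is the
Danilov-Gizatullin Theorem \cite[Theorem 5.8.1]{GD}, reproved in
\cite{CNR,FKZ,DF}. The complements in question are the nontrivial torsors
under line bundles on $\PP^{1}$, and Dubouloz \cite{D} extended their
classification to all ranks.

\begin{thm*}
Let $G$ be a vector bundle of rank $r\geq1$ on $\PP^{1}=\PP^{1}_{\C}$.
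A $G$-torsor $V\rightarrow\PP^{1}$ has affine total space if and only if
it is nontrivial. Nontrivial torsors $V$ and $V'$ under vector bundles
$G$ and $G'$ are isomorphic as abstract varieties if and only if $G$ and
$G'$ have the same rank and $|\deg G+2|=|\deg G'+2|$.
\end{thm*}

\begin{cor*}
Fix $r\geq2$. If $H$ is an ample hyperplane sub-bundle of a
$\PP^{r-1}$-bundle $\PP(E)\rightarrow\PP^{1}$, then the integer $(H^{r})$
determines the variety $\PP(E)\setminus H$ up to isomorphism.
\end{cor*}

The proof in \cite{D} starts from a refined form of the
Danilov-Gizatullin Theorem \cite[Theorem 3.1]{DF}. It uses this to turn
$V$ into a torsor over the affine line with a double origin, and it
classifies vector bundles and torsors over that non-separated scheme.
The short proofs of the rank one case in \cite{FKZ,DF} rest in turn on
the study of an $\A^{1}$-fibration by means of a projective completion.

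Here we replace both parts by changes of variables in the threefolds
\[
X_{n}=\{x^{n}v+yu=1\}\subset\A^{4},\qquad n\geq1.
\]
The point is that a multiple of $u$ which does not involve $y$ can be
added to this equation at no cost, because it is absorbed by a
translation of $y$. We apply this remark to the two equations
\[
x^{n}v+yu=Q(xu)\qquad\text{and}\qquad
x^{n}(x^{N-n}p+u^{j+1}q)+yu=1,
\]
where $Q$ is a polynomial with $Q(0)=1$. Every nontrivial torsor of rank
one is described in homogeneous coordinates by an equation of the first
kind, and absorbing $Q-1$ proves the Danilov-Gizatullin Theorem. The
second equation defines a cylinder over both $X_{n}$ and $X_{N}$, and
this allows degree to be moved between the summands of $G$. No
completion, blow-up or non-separated scheme is needed. Apart from basic
facts on torsors, divisors and quotients by $\Gm$, we use only the
splitting of vector bundles on $\PP^{1}$ and Zariski's Main Theorem.

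Several ingredients come from earlier work. The threefolds $X_{n}$ and
their relation to torsors of rank one appear in \cite{DFM,Do,DF}. In
particular, the statement of Proposition \ref{prop:rankone} is in
\cite{DF}, where it is deduced from the Danilov-Gizatullin Theorem. In
our direct proof of it, the choice of the coordinate $x$ and the
translation of $y$ are algebraic counterparts of the choice of a general
boundary point and of the elementary shifts in \cite{FKZ}. Lemma
\ref{lem:shift}, which computes one ring in two ways, is a variant of
Danielewski's trick \cite{Da}; it takes the place of the arguments with
extensions and fiber products in \cite[Section 2]{D}. From \cite{D} we
keep the use of the canonical class, the reduction to a quotient torsor
of rank one, and the explanation of the sign of $\deg G+2$ by a symmetry
of the affine quadric. None of the results of these papers is assumed.

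Section 1 describes torsors in homogeneous coordinates. Section 2
compares the cylinders over the threefolds $X_{n}$. Section 3 shows that
every nontrivial torsor is the quotient of such a cylinder, and concludes.

\section{Preliminaries on torsors over the projective line}

\subsection{Homogeneous coordinates}

\begin{parn}\label{par:quotient}
On a variety with a $\Gm$-action, a function $f$ has \emph{degree} $k$ if
$f(\lambda\cdot z)=\lambda^{k}f(z)$. We write $\A(k_{1},\ldots,k_{s})$
for the affine space whose coordinates have degrees
$k_{1},\ldots,k_{s}$. Let $\A_{*}^{2}=\A(1,1)\setminus\{0\}$, with
coordinates $x,y$, so that $\PP^{1}=\A_{*}^{2}/\Gm$. We put $t=x/y$.

For a torsor $V\rightarrow\PP^{1}$ under a vector bundle $G$, let
$\widehat{V}=V\times_{\PP^{1}}\A_{*}^{2}$. The projection
$\widehat{V}\rightarrow V$ is a Zariski locally trivial $\Gm$-bundle,
hence a categorical quotient. So if $\widehat{V}=\Spec B$ is affine, then
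$V$ is the affine variety $\Spec B_{0}$, where $B_{0}\subset B$ is the
subring of functions of degree $0$ \cite[Theorem 1.1]{GIT}.
\end{parn}

\begin{parn}\label{par:charts}
By \cite{Gr}, we may write $G=\bigoplus_{i=1}^{r}\cO(k_{i})$. Since $V$
is trivial over the two standard affine charts of $\PP^{1}$, the variety
$\widehat{V}$ is the union of
\[
U_{x}=\Spec\C[x^{\pm1},y,a_{1},\ldots,a_{r}]\quad\text{and}\quad
U_{y}=\Spec\C[x,y^{\pm1},b_{1},\ldots,b_{r}],
\]
glued over $xy\neq0$ by
\[
a_{i}=b_{i}+c_{i},\qquad c_{i}\in\C[x^{\pm1},y^{\pm1}],
\]
where $a_{i}$, $b_{i}$ and $c_{i}$ have degree $k_{i}$. The torsor is
trivial if and only if all the \v{C}ech classes
$[c_{i}]\in H^{1}(\PP^{1},\cO(k_{i}))$ vanish. By changing the
trivializations, we can delete from $c_{i}$ every monomial in which $x$
or $y$ has a nonnegative exponent. The remaining monomials of degree
$k_{i}$ form a basis of $H^{1}(\PP^{1},\cO(k_{i}))$. In particular,
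$[c_{i}]\neq0$ forces $k_{i}\leq-2$.
\end{parn}

\subsection{The canonical class}

\begin{lem}\label{lem:canonical}
The total space $V$ of a $G$-torsor determines the rank of $G$ and
$|\deg G+2|$.
\end{lem}

\begin{proof}
The rank is $r=\dim V-1$. The fiber $D=\{x=0\}\subset V$ is a prime
divisor whose complement $\A^{r+1}$ is factorial and has only constant
units. Hence $\Pic(V)$ is freely generated by $D$. The two charts of $V$
have coordinates $(t^{-1},(x^{-k_{i}}a_{i})_{i})$ and
$(t,(y^{-k_{i}}b_{i})_{i})$, and $x^{-k_{i}}a_{i}$ differs from
$t^{-k_{i}}\cdot y^{-k_{i}}b_{i}$ by a function of $t$. The Jacobian
determinant is therefore $-t^{-2-\deg G}$, so that
$K_{V}\sim-(\deg G+2)D$ and
$\Pic(V)/\langle K_{V}\rangle\simeq\Z/(\deg G+2)\Z$.
\end{proof}

\section{Cylinders over the threefolds $X_{n}$}

For $n\geq1$, we let $\Gm$ act on the smooth irreducible hypersurface
$X_{n}=\{x^{n}v+yu=1\}$ with
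\[
\deg x=\deg y=1,\qquad\deg u=-1,\qquad\deg v=-n.
\]

\begin{lem}\label{lem:shift}
For a fixed $e\in\Z$, the varieties $X_{n}\times\A(e+n)$, $n\geq1$, are
all equivariantly isomorphic.
\end{lem}

\begin{proof}
It suffices to show, for each $n$, that
$X_{n}\times\A(e+n)\simeq X_{N}\times\A(e+N)$ for all large $N$. Take any
$N\geq n$ such that $j=e+N+n-1\geq0$. Let $A$ be the coordinate ring of
$X_{n}$ and set
\[
B=A[p,q]/(x^{N-n}p+u^{j+1}q-v),\qquad\deg p=-N,\quad\deg q=e+N.
\]
The relation is homogeneous of degree $-n$. Eliminating $v$ gives
\[
B=\C[x,y,u,p,q]/\bigl(x^{N}p+(y+x^{n}u^{j}q)u-1\bigr).
\]
Taking $y+x^{n}u^{j}q$, which has degree $1$, as a variable in place of
$y$, we get $\Spec B\simeq X_{N}\times\A(e+N)$.

On the other hand, $x$ and $u$ generate the unit ideal of $A$. So
$\alpha x^{N-n}+\beta u^{j+1}=1$ for some $\alpha,\beta\in A$, which we
may take homogeneous of degrees $n-N$ and $j+1$. The linear forms
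$x^{N-n}p+u^{j+1}q$ and $w=-\beta p+\alpha q$ have determinant $1$, so
they are coordinates of $A[p,q]$ over $A$. Thus $B$ is the polynomial
ring $A[w]$, with $\deg w=e+n$, and $\Spec B\simeq X_{n}\times\A(e+n)$.
\end{proof}

\begin{prop}\label{prop:models}
For a fixed $r\geq1$, the isomorphism class of the affine variety
$(X_{n}\times\A(k_{2},\ldots,k_{r}))/\Gm$ depends only on the absolute
value of $d=1-n+k_{2}+\cdots+k_{r}$.
\end{prop}

\begin{proof}
If $r=1$, then $n=1+|d|$ and there is nothing to prove. Let $r\geq2$.
By Lemma \ref{lem:shift}, we may add the same integer to $n$ and to any
one of the $k_{i}$, provided that $n$ stays positive. Adding $1$ to $n$
and $k_{i}$, and then subtracting $1$ from $n$ and $k_{l}$, moves one
unit from $k_{l}$ to $k_{i}$. Hence there are equivariant isomorphisms
\[
X_{n}\times\A(k_{2},\ldots,k_{r})
\simeq X_{n}\times\A(k_{2}+\cdots+k_{r},0,\ldots,0)
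\simeq X_{1}\times\A(d,0,\ldots,0).
\]
The involution $x\leftrightarrow v$, $y\leftrightarrow u$ of
$X_{1}=\{xv+yu=1\}$ gives an isomorphism from the last variety to
$X_{1}\times\A(-d,0,\ldots,0)$ which changes the sign of all degrees.
It therefore identifies the rings of functions of degree $0$.
\end{proof}

\section{Isomorphy types of torsors over the projective line}

\subsection{Rank one: the Danilov-Gizatullin Theorem}

We use Zariski's Main Theorem in the following form
\cite[III.9]{Mu}: a bijective birational morphism from a variety onto a
normal variety is an isomorphism.

\begin{prop}\label{prop:rankone}
If $S\rightarrow\PP^{1}$ is a nontrivial $\cO(-n-1)$-torsor, $n\geq1$,
then $\widehat{S}$ is equivariantly isomorphic to $X_{n}$.
\end{prop}

\begin{proof}
By \ref{par:charts}, the two charts of $\widehat{S}$ are glued by
$a=b+c$, where
\[
c=x^{-n}y^{-1}P(t),\qquad
P(t)=p_{0}+p_{1}t+\cdots+p_{n-1}t^{n-1}\neq0.
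\]
We first arrange that $p_{0}=1$. In $H^{1}(\PP^{1},\cO(-2))$ we have
$x^{n-1-i}y^{i}[c]=p_{i}[x^{-1}y^{-1}]$ for $0\leq i\leq n-1$. So $[c]$
is not killed by all binary forms of degree $n-1$. In characteristic
zero these forms are spanned by powers of linear forms, hence
$\ell^{n-1}[c]\neq0$ for some nonzero linear form $\ell$. We choose the
coordinates of $\A_{*}^{2}$ so that $x=\ell$. Then $p_{0}\neq0$, and
rescaling $a$ and $b$ gives $p_{0}=1$.

The function $u=x^{n}a=x^{n}b+y^{-1}P(t)$ has degree $-1$ and is regular
on both charts. On $U_{y}$,
\[
xu=tP(t)+x^{n+1}b\qquad\text{and}\qquad yu=P(t)+x^{n}yb.
\]
Since $tP(t)\equiv t\bmod t^{2}$, the element $tP(t)$ generates the
$\C$-algebra $\C[t]/(t^{n+1})$. So there is a polynomial $Q(z)=1+zR(z)$
with $Q(tP(t))\equiv P(t)\bmod t^{n+1}$. Then
$Q(xu)\equiv P(t)\bmod x^{n+1}$ on $U_{y}$. It follows that the function
\[
v=x^{-n}\bigl(Q(xu)-yu\bigr),
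\]
of degree $-n$, is regular on both charts, and that $v\equiv-yb\bmod x$
on $U_{y}$. We obtain an equivariant morphism
\[
\varphi=(x,y,u,v):\widehat{S}\longrightarrow
Y=\{x^{n}v+yu=Q(xu)\}\subset\A(1,1,-1,-n).
\]
The equation of $Y$ reads $x^{n}v+(y-xR(xu))u=1$. Taking $y-xR(xu)$,
which has degree $1$, as a variable in place of $y$ identifies $Y$
equivariantly with $X_{n}$. In particular, $Y$ is smooth and irreducible.

Over $x\neq0$ the map $\varphi$ is an isomorphism, both sides being
$\Spec\C[x^{\pm1},y,u]$. Over $x=0$ it is the bijection
$(y,b)\mapsto(0,y,y^{-1},-yb)$ from $\C^{*}\times\C$ onto
$\{x=0,\ yu=1\}$. So $\varphi$ is bijective and birational, hence an
isomorphism.
\end{proof}

\subsection{Arbitrary rank and complements of hyperplane sub-bundles}

\begin{proof}[Proof of the Theorem]
A trivial torsor contains a closed copy of $\PP^{1}$, so it is not affine.

Let $V$ be nontrivial. In the notation of \ref{par:charts}, we may assume
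that $[c_{1}]\neq0$, so that $k_{1}=-n-1$ with $n\geq1$. Let $S$ be the
$\cO(k_{1})$-torsor defined by $c_{1}$. Forgetting $a_{i}$ and $b_{i}$
for $i\geq2$ gives an equivariant projection
$\widehat{V}\rightarrow\widehat{S}$. Choose $m\geq1$ such that
$(xy)^{m}c_{i}\in\C[x,y]$ for all $i$. By Proposition \ref{prop:rankone},
$\widehat{S}$ is affine. The coordinates $x,y$ of $\A_{*}^{2}$ have no
common zero on it, so $\alpha x^{m}+\beta y^{m}=1$ for some regular
functions $\alpha,\beta$ of degree $-m$ on $\widehat{S}$. The functions
\[
w_{i}=a_{i}-\beta y^{m}c_{i}=b_{i}+\alpha x^{m}c_{i},\qquad i=2,\ldots,r,
\]
have degrees $k_{i}$ and are regular on $\widehat{V}$. On each of the two
charts, they differ from the fiber coordinates of
$\widehat{V}\rightarrow\widehat{S}$ by regular functions on the
corresponding chart of $\widehat{S}$. So we have equivariant isomorphisms
\[
\widehat{V}\simeq\widehat{S}\times\A(k_{2},\ldots,k_{r})
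\simeq X_{n}\times\A(k_{2},\ldots,k_{r}).
\]
By \ref{par:quotient}, $V$ is affine and isomorphic to
$(X_{n}\times\A(k_{2},\ldots,k_{r}))/\Gm$. Since
$1-n+k_{2}+\cdots+k_{r}=\deg G+2$, Proposition \ref{prop:models} shows
that $r$ and $|\deg G+2|$ determine $V$. The converse is Lemma
\ref{lem:canonical}.
\end{proof}

\begin{proof}[Proof of the Corollary]
Let $\PP(E)$ be the bundle of lines in $E$, and let $H=\PP(G)$ for a
sub-bundle $G\subset E$ of rank $r-1$. After twisting by a line bundle,
we may assume that $E/G=\cO$. A line not contained in $G$ contains
exactly one vector with image $1$ in $E/G$, so $\PP(E)\setminus H$ is a
$G$-torsor. It is affine because $H$ is ample, and so it is nontrivial.
Finally, $H$ is the zero divisor of a section of $\cO_{\PP(E)}(1)$, which
gives $(H^{r})=-\deg E=-\deg G$. The Theorem now applies.
\end{proof}

\begin{example}
The isomorphisms above are easy to write down. Consider
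\[
Z=\{y^{2}p+(y-2x)^{2}q=1\}\subset\A(1,1,-2,-2),
\]
which is the threefold $X_{2,2}$ of \cite{DFM,DF} up to a linear change
of coordinates. The function $u=(y+x)p+(y-3x)q$ satisfies
$y^{2}u=y+x-4x^{3}q$ on $Z$. With $a=x^{-3}u$ and $b=-4y^{-2}q$, we are
in the situation of Proposition \ref{prop:rankone} for $n=3$ and
$P(t)=1+t$, and we can take $Q(z)=1+z-z^{2}+2z^{3}$. Hence
\[
\bigl(x,\;y-x+x^{2}u-2x^{3}u^{2},\;u,\;x^{-3}(Q(xu)-yu)\bigr)
\]
is an equivariant isomorphism from $Z$ onto $X_{3}$.
\end{example}

\end{document}
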